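\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
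\def\hG{\widehat\Gamma}

\begin{document}

\title[Positive-measure intersections of Sierpi\'nski sponges]{Positive-measure intersections of self-affine Sierpi\'nski sponges under affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 28A75, 28C10}
\keywords{Sierpi\'nski sponge, self-affine measure, positive-measure intersection, affine embedding, isometry-invariant measure}

\begin{abstract}
Elekes, Keleti and M\'ath\'e conjectured that a positive-measure intersection of a self-affine Sierpi\'nski sponge $K\subset\R^d$ with an isometric copy is also the intersection of $K$ with a translate. For pairwise distinct bases and every $d$, we prove that the copy is itself a translate of $K$, unless $K$ has the unit square as a Cartesian factor, in which case the conjecture fails. For repeated bases, we disprove the conjecture by a strongly separated planar carpet. Nevertheless, for every sponge and every invertible affine map $f$, we show that $K\cap f(K)$ has positive self-affine measure if and only if it has non-empty interior in $K$. It follows that the uniform measure on any sponge extends to an isometry-invariant Borel measure on $\R^d$. We also determine, up to finite index, the group of linear parts of these maps $f$.
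\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}

A fractal and a moved copy of it usually meet in a negligible set, and one expects the exceptions to come from symmetries of the construction. Elekes, Keleti and M\'ath\'e~\cite{EKM10} approached this principle through three questions about a measure $\mu$ on a set $K$ and a group of maps $f$. Does $\mu(K\cap f(K))>0$ force the intersection to have interior in $K$? Does $\mu$ extend to an invariant measure on the whole space? Is $\mu(K\cap f(K))$ bounded away from one when $K\not\subset f(K)$? They treated strongly separated self-similar sets under similitudes and isometries, and the following sets under translations. Put $[q]:=\{0,\ldots,q-1\}$.

\begin{definition}
Let $n_1,\ldots,n_d\geq2$ be integers, called the \emph{bases}, let $M:=\diag(n_1,\ldots,n_d)$, and let $\varnothing\neq\Gamma\subset[n_1]\times\cdots\times[n_d]$. The \emph{(self-affine Sierpi\'nski) sponge} $K=K(M,\Gamma)$ is the attractor of the maps $\phi_e(z):=M^{-1}(z+e)$, $e\in\Gamma$. A \emph{self-affine measure} on $K$ is a probability measure $\mu=\sum_{e\in\Gamma}p_e\,\phi_e\mu$ with all $p_e>0$. It is \emph{uniform} if the weights $p_e$ are equal.
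\end{definition}

A coordinate that is constant on $K$ can be deleted without affecting these questions, so we always assume that there is none.

\begin{conjecture}[{\cite[Conjecture 9.1]{EKM10}}]\label{conj}
Let $\mu$ be the uniform measure on a sponge $K\subset\R^d$. If $f$ is an isometry and $\mu(K\cap f(K))>0$, then there is $t\in\R^d$ with $K\cap f(K)=K\cap(K+t)$.
\end{conjecture}

Hu, Ruan and Xiao~\cite[Theorem 1.3]{HRX26} recently proved this for Bedford--McMullen carpets, that is, for $d=2$, $n_1\neq n_2$ and $K\neq[0,1]^2$. They showed moreover that $f(K)$ is a translate of $K$, and they allowed arbitrary weights. Our first theorem decides the conjecture for all sponges with distinct bases.

\begin{theorem}\label{thm:distinct}
Let $K\subset\R^d$ be a sponge with pairwise distinct bases.
\begin{enumerate}
\item If $K=[0,1]^2\times K'$ after a permutation of the coordinates (including the case $K=[0,1]^2$), then Conjecture~\ref{conj} fails for $K$.
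\item Otherwise, for every self-affine measure $\mu$ on $K$ and every isometry $f$ with $\mu(K\cap f(K))>0$, the set $f(K)$ is a translate of $K$.
\end{enumerate}
\end{theorem}

The exception in (1) is trivial, since a square can be rotated. When two bases coincide there is a different obstruction, which occurs even for totally disconnected sets.

\begin{theorem}\label{thm:counter}
Let $M=\diag(20,20)$ and
\[
\Gamma=\{(2,0),(3,0),(0,6),(1,6),(18,12),(19,12),(16,18),(17,18)\}.
\]
Then $K(M,\Gamma)$ satisfies the strong separation condition, and Conjecture~\ref{conj} fails for it.
\end{theorem}

The conjecture would have transferred the results of~\cite[Sections 7 and 8]{EKM10} on relative interior and invariant extension from translations to isometries. Although it is false in general, both conclusions hold for all sponges. The first even holds for all affine maps.

\begin{theorem}\label{thm:interior}
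Let $\mu$ be a self-affine measure on an arbitrary sponge $K\subset\R^d$, and let $f$ be an invertible affine map. The following are equivalent.
\begin{enumerate}
\item $\mu(K\cap f(K))>0$.
\item $K\cap f(K)$ has non-empty interior relative to $K$.
\item There is a finite union $H$ of proper affine subspaces of the affine hull of $K$ such that $(K\cap f(K))\setminus H$ is non-empty and relatively open in both $K$ and $f(K)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:extension}
The uniform measure on any sponge in $\R^d$ extends to a Borel measure on $\R^d$ that is invariant under all isometries.
\end{corollary}

For similitudes of strongly separated self-similar sets, the equivalence of (1) and (2) is~\cite[Theorem 4.5]{EKM10}; see also Xiao~\cite{Xiao23} on the relative openness of self-embeddings. To our knowledge, the affine statement is new already for Bedford--McMullen carpets.

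Next we describe the maps that occur. For a set $S$ of coordinates, let $\pi_S$ be the corresponding projection. We call $K$ \emph{reduced} if there is no non-empty $S$ such that $\pi_S(K)$ is a segment and $K=\pi_S(K)\times\pi_{S^c}(K)$. Splitting off segments and permuting the coordinates, we can write any sponge as
\begin{equation}\label{eq:box}
K=B\times K_0,
\end{equation}
where $B$ is a product of segments, $K_0$ is a reduced sponge, and either factor may be absent. Proposition~\ref{prop:open} shows that the maps in Theorem~\ref{thm:interior} descend to $K_0$, so we concentrate on reduced sponges.

Let $W:=\spn(K-K)$. A \emph{direct decomposition} of $K$ is a representation $K=K_1+\cdots+K_\kappa$ in which the spaces $W_i:=\spn(K_i-K_i)$ are non-zero and $W=W_1\oplus\cdots\oplus W_\kappa$.

\begin{theorem}\label{thm:group}
Let $\mu$ be a self-affine measure on a reduced sponge $K$, and take a direct decomposition with $\kappa$ maximal. Let $\cS$ be the set of linear parts, restricted to $W$, of the invertible affine maps $f$ with $\mu(K\cap f(K))>0$.
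\begin{enumerate}
\item The spaces $W_i$ are $M$-invariant and unique up to order, and $\cS$ is a subgroup of $\GL(W)$ that permutes them.
\item For $A\in\cS$ there are positive rationals $\rho_i$ such that $MA=AM^{\rho_i}$ on $W_i$. In particular, if the bases are distinct, then $A$ permutes the coordinate axes.
\item The maps $M^{j_1}|_{W_1}\oplus\cdots\oplus M^{j_\kappa}|_{W_\kappa}$, $j_i\in\Z$, form a subgroup $\cM\cong\Z^\kappa$ of finite index in $\cS$. In particular, $\cS$ contains only finitely many orthogonal maps.
\end{enumerate}
\end{theorem}

For similitudes of Bedford--McMullen carpets, preservation of the pair of axes was proved for self-embeddings by Algom and Hochman~\cite{AH19} and Xiao~\cite{Xiao24}, and for positive-measure intersections in~\cite[Theorem 1.4]{HRX26}. These papers also restrict the similarity ratio, in the spirit of Feng and Wang~\cite{FW09}. The following is the corresponding restriction for all sponges.

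\begin{corollary}\label{cor:log}
Let $K=B\times K_0$ be as in~\eqref{eq:box}, with $K_0$ present. Suppose that $\mu(K\cap f(K))>0$ for a self-affine measure $\mu$ and a similitude $f$ of ratio $r\neq1$. Then there is an integer $b\in r^{\Z}$, $b\geq2$, such that $b$ is an integer power of every base of $K_0$, and $K_0$ is a sponge with matrix $\diag(b,\ldots,b)$.
\end{corollary}

Finally, we answer the third question for the whole affine group.

\begin{theorem}\label{thm:gap}
Let $\mu$ be a self-affine measure on a reduced sponge $K$. There is $c<1$ such that every invertible affine map $f$ with $\mu(K\cap f(K))>c$ satisfies $K\subset f(K)$.
\end{theorem}

Small translations along a segment factor show that this fails for every sponge that is not reduced.

\subsection{Proof strategy}

The planar arguments of~\cite{AH19,HRX26} rest on tangent sets. We work instead on the torus, where the image $X$ of $K$ is invariant under $M$. Put $h:=f^{-1}$ and let $A$ be its linear part.

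We first prove that, for any sequence of affine maps, the limit of the toral images of $K$ is the support of the limit of the images of $\mu$. This plays the role of~\cite[Lemmas 2.6 and 3.4]{HRX26}. It implies that for a cylinder $Z$ of high density, all the sets $M^kh(Z)$ stay close to $X$. Since $h(Z)$ and $K$ have comparable covering numbers, most of these sets must also be almost dense in $X$.

For a reduced sponge, only finitely many translations preserve $X$. A Fourier argument then shows that, for most $k$, only boundedly many digits of $z$ have a noticeable effect on $M^kh(z)$ modulo $\Z^d$. This forces $A$ to be rational and to link only multiplicatively dependent bases; the mechanism is reminiscent of Senge and Straus~\cite{SS73}. Independence of distant blocks of digits, an idea taken from~\cite[Proposition 4.9]{HRX26}, now identifies the limit of $M^kh(Z)$ as a Minkowski sum. From this we obtain an exact inclusion $M^kh(K)\subset K+\Z^d$, which leads to Theorem~\ref{thm:interior}.

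The same Minkowski sum gives Theorem~\ref{thm:group}, because only countably many translations are compatible with a given linear part, and this forces the sum to be direct. For distinct bases, an isometric copy is then a sponge on a common grid with $K$, and a comparison of carries finishes the proof.

\subsection{Organization of the paper}

Section~\ref{sec:limits} develops the results on toral limits. Theorem~\ref{thm:interior} and Corollary~\ref{cor:extension} are proved in Section~\ref{sec:interior}, and Theorem~\ref{thm:group} in Section~\ref{sec:group}. Section~\ref{sec:EKM} contains the proofs of Theorems~\ref{thm:distinct} and~\ref{thm:counter}, and Section~\ref{sec:log} those of Corollary~\ref{cor:log} and Theorem~\ref{thm:gap}.

\medskip
\paragraph{{\bf Notation}}
A subscript $\T$ denotes the image in $\T^d=\R^d/\Z^d$, and $\|x\|$ is the Euclidean distance from $x$ to the integer lattice. For $Y\subset\T^d$, put $\Stab Y:=\{t:Y+t=Y\}$. The closed $\delta$-neighborhood of $Z$ is $\cN_\delta(Z)$, and compact sets converge in the Hausdorff metric $d_H$. Juxtaposition denotes both composition and pushforward.

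\section{Symbolic density and toral limits}\label{sec:limits}

The goal of this section is Proposition~\ref{prop:dense}, which turns a positive-measure intersection into an approximate equality of subsets of the torus.

\subsection{Preliminaries}

Fix $K=K(M,\Gamma)$ and $\mu$, and let $n:=\max_in_i$. Let $\nu$ be the Bernoulli measure on $\Sigma:=\Gamma^{\N}$ with weights $p_e$, let $\sigma$ be the shift, and put $\Pi\omega:=\sum_{j\geq1}M^{-j}\omega_j$, so that $\mu=\Pi\nu$. For a word $w\in\Gamma^l$ of length $|w|=l$, put $\phi_w:=\phi_{w_1}\cdots\phi_{w_l}$ and call $\phi_w(K)$ a \emph{cylinder} of level $l$. With
\[
\Gamma_k:=\Gamma+M\Gamma+\cdots+M^{k-1}\Gamma,\qquad \hG_k:=\Gamma_k+M^k\Z^d,
\]
we have $M^kK=K+\Gamma_k$ and $M^k(K+\Z^d)=K+\hG_k$.

We move the origin to the fixed point $z_0$ of some $\phi_{e_0}$. This replaces $K$ by $K-z_0$, $\Gamma$ by $\Gamma-e_0$, and the unit cube by $Q:=[0,1]^d-z_0\subset[-1,1]^d$. The formulas above are unchanged, and from now on
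\[
0\in\Gamma\subset\Z^d,\qquad 0\in K\subset MK,\qquad W=\spn K=MW.
\]
Any $d$ consecutive sets $M^l\Gamma,\ldots,M^{l+d-1}\Gamma$ span $W$. The set $X:=K_{\T}$ satisfies $MX=X$. A \emph{grid hyperplane} is a hyperplane containing a facet of some $Q+u$, $u\in\Z^d$. None of them contains a translate of $W$. We use the following facts.
\begin{enumerate}
\item[(F1)] Proper affine subspaces of $W$ are $\mu$-null~\cite[Lemma 2.6]{EKM10}. Hence $\mu(K\cap f(K))>0$ implies $f(W)=W$, and we may restrict $f$ to $W$.
\item[(F2)] If $\mu(E)>0$, then $\sup_w\mu(\phi_w^{-1}(E))=1$, by martingale convergence in $\Sigma$.
\item[(F3)] If $Y\subset\T^d$ is compact and $Y+t\subset Y$, then $Y+t=Y$.
\item[(F4)] If $q\geq1$ and $\|M^{qi}x\|<n^{-q}/2$ for all $i\geq0$, then $x\in\Z^d$.
\item[(F5)] Let $u\in\Z^d$, $F\subset\Z^d$ and $x\in Q^\circ+u$. Then $x\in K+F$ if and only if $u\in F$ and $x\in K+u$.
\end{enumerate}

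\subsection{Translations of reduced sponges}

Let $\cP_k:=\{v\in\Z^d:\hG_k+v=\hG_k\}$. Since $\hG_k=\hG_{k+1}+M^k\Z^d$, these groups decrease with $k$. Counting residues shows that $\hG_k+v\subset\hG_k$ already implies $v\in\cP_k$. The next lemma is a version of the carry arguments in~\cite[Section 7]{EKM10} and~\cite[Proposition 4.5]{HRX26}.

\begin{lemma}\label{lem:translation}
Let $K$ be reduced.
\begin{enumerate}
\item $\bigcap_k\cP_k=\{0\}$.
\item If $K'$ is a sponge with matrix $M$ and $K'_{\T}$ is a translate of $X$, then $K'$ is a translate of $K$.
\item There is $k_0\geq1$ with $M^{k_0}\Stab X=\{0\}$. In particular, $\Stab X$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertions do not depend on the origin, so in this proof we take $Q=[0,1]^d$.

Suppose that $v\in\bigcap_k\cP_k$ is non-zero, with $\sum_i|v_i|$ minimal. After reflecting some coordinates of $K$, we may assume that all $v_i\geq0$. For $e\in\Gamma$, write $e+v=e'+Mc$ with $e'\in\prod_i[n_i]$ and $c\in\Z^d$. From $\hG_{k+1}=\Gamma+M\hG_k$ we get $e'\in\Gamma$ and $c+\hG_k\subset\hG_k$ for every $k$. Since $0\leq c_i\leq\lceil v_i/n_i\rceil\leq v_i$, minimality gives $c\in\{0,v\}$. Now iterate $e\mapsto e'$. As $\Gamma$ is finite, $c=v$ occurs infinitely often. Thus $v$ is the indicator vector of a set $S$, and the coordinates in $S$ always carry simultaneously. The $i$-th coordinate carries at the steps $n_i-e_i,2n_i-e_i,\ldots$, so neither $n_i$ nor $e_i$ depends on $i\in S$. Hence $\Gamma$ is the product of the full diagonal in the coordinates $S$ with $\pi_{S^c}(\Gamma)$, and $K$ is not reduced. This proves (1).

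Choose $k=k_0$ with $\cP_k\cap\{-1,0,1\}^d=\{0\}$. Suppose that $K'+\Z^d=K+t+\Z^d$, and put $u:=M^kt$. Multiplying by $M^k$, we get
\begin{equation}\label{eq:two}
K'+\hG'_k=K+u+\hG_k,\qquad\text{and so}\qquad K'+\Z^d=K+u+\Z^d.
\end{equation}
Let $v\in\Z^d$ be such that $K+u$ meets $Q^\circ+v$. By (F1), such a $v$ exists, and there is $z\in K\cap Q^\circ$ with $z+u\in Q^\circ+v$. Applying (F5) and~\eqref{eq:two} to the points $z+u+y$, $y\in\Z^d$, we find that $y\in\hG_k$ if and only if $y+v\in\hG'_k$. So any two such vectors $v$ differ by an element of $\cP_k\cap\{-1,0,1\}^d$, and $v$ is unique. By (F1), $K+u-v\subset Q$. By~\eqref{eq:two}, the sets $K+u-v$ and $K'$ agree in $Q^\circ$, and taking closures gives $K'=K+u-v$. This proves (2). When $K'=K$, it forces $M^kt=v$, which proves (3).
\end{proof}

\subsection{Limits of affine images}

For a linear map $L\colon W\to\R^p$ and $j\in\Z$, define
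\[
\beta_j(L):=\max_{e\in\Gamma}\|LM^{-j}e\|,\qquad \Delta(L):=\sum_{j\geq1}\beta_j(L),\qquad \Delta^*(L):=\sum_{j\in\Z}\beta_j(L).
\]
Thus $\beta_j(L)$ measures the effect of the $j$-th digit of $z$ on $Lz$ modulo integers. All three quantities are subadditive in $L$, and $\Delta^*(LM)=\Delta^*(L)$. The following lemma is the classical recurrence argument of Pisot~\cite{Pis38}.

\begin{lemma}\label{lem:decay}
There are $\eps_0,C_0>0$, depending only on $M$, with the following property. If $\beta_j(L)<\eps_0$ for $j_1\leq j\leq j_2$, then $\beta_j(L)\leq C_02^{j_1-j}$ for $j_1\leq j\leq j_2$.
\end{lemma}
\begin{proof}
Let $m_1,\ldots,m_s$ be the distinct bases. Write $\prod_i(m_iT-1)=\sum_{i=0}^sc_iT^i$ and put $\eps_0:=1/\sum_i|c_i|$. For $e\in\Gamma$, the vectors $x_j:=LM^{-j}e$ satisfy $\sum_ic_ix_{j+i}=0$. Choose $y_j\in x_j+\Z^p$ with $|y_j|<\eps_0$. For $j_1\leq j\leq j_2-s$, the integer vector $\sum_ic_iy_{j+i}$ has norm less than one, so it vanishes. If $j_2-j_1\geq s$, it follows that $y_j=\sum_im_i^{j_1-j}b_i$ on $[j_1,j_2]$. The $b_i$ are determined by $y_{j_1},\ldots,y_{j_1+s-1}$ through a fixed Vandermonde system, so they are bounded in terms of $M$. The case $j_2-j_1<s$ is trivial.
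\end{proof}

Let $J(L):=\{0\}\cup\{j\geq1:\beta_j(L)\geq\eps_0\}$ and $J_R(L):=J(L)+\{0,\ldots,R\}$. The lemma gives
\begin{equation}\label{eq:active}
\eps_0(\#J(L)-1)\leq\Delta(L)\leq(\sqrt p+2C_0)\#J(L),\qquad
\sum_{j\geq1,\ j\notin J_R(L)}\beta_j(L)\leq 2^{1-R}C_0\#J(L).
\end{equation}
We regard $\xi\in\Z^d$ both as a linear functional on $\R^d$ and as a homomorphism $\T^d\to\T$.

\begin{proposition}\label{prop:support}
Let $h_s\colon W\to\R^d$ be affine maps with linear parts $L_s$. Suppose that $(h_s(K))_{\T}\to Y$ and that $\lambda_s:=(h_s\mu)_{\T}\to\lambda$ weakly. Then $\spt\lambda=Y$. Moreover, $\liminf_s\Delta(\xi L_s)<\infty$ for every $\xi\in\Z^d$ that vanishes on $\Stab Y$.
\end{proposition}
\begin{proof}
Pass to a subsequence along which, for each $\xi$, the sequence $\Delta(\xi L_s)$ either is bounded or tends to infinity. The $\xi$ of the first kind form a subgroup $\Lambda\subset\Z^d$. Let $\Lambda^\perp\subset\T^d$ be its annihilator. We have
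\[
|\widehat{\lambda_s}(\xi)|=\prod_{j\geq1}\Big|\sum_{e\in\Gamma}p_e\exp(2\pi i\,\xi L_sM^{-j}e)\Big|.
\]
Since $0\in\Gamma$, each factor with $\beta_j(\xi L_s)\geq\eps_0$ is at most a fixed constant smaller than one. By~\eqref{eq:active}, $\widehat\lambda$ vanishes outside $\Lambda$. So $\lambda$ is invariant under translation by $\Lambda^\perp$.

Let $\xi_1,\ldots,\xi_p$ generate $\Lambda$. The homomorphism $\chi:=(\xi_1,\ldots,\xi_p)\colon\T^d\to\T^p$ has kernel $\Lambda^\perp$, and $\#J(\chi L_s)\leq C$ for some $C$ independent of $s$. Given $y\in Y$, choose $\omega^s\in\Sigma$ with $(h_s\Pi\omega^s)_{\T}\to y$. Fix $R$. The sequences $\omega$ that agree with $\omega^s$ at the positive levels in $J_R(\chi L_s)$ have measure at least $(\min_ep_e)^{C(R+1)}$. By~\eqref{eq:active}, they satisfy
\[
\|\chi h_s\Pi\omega-\chi h_s\Pi\omega^s\|\leq2^{2-R}C_0C.
\]
Letting $s\to\infty$, we see that the closed ball of radius $2^{3-R}C_0C$ about $\chi(y)$ has positive $\chi\lambda$-measure. As $R$ is arbitrary, $\chi(y)\in\chi(\spt\lambda)$, so $y\in\spt\lambda+\Lambda^\perp=\spt\lambda$. The inclusion $\spt\lambda\subset Y$ is clear.

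It follows that $\Lambda^\perp\subset\Stab Y$. By duality, every $\xi$ vanishing on $\Stab Y$ belongs to $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $h$ range over the affine maps $W\to\R^d$, and let $L$ be its linear part.
\begin{enumerate}
\item For every $\delta>0$ there is $c<1$ such that $\mu(h^{-1}(K+\Z^d))>c$ implies $(h(K))_{\T}\subset\cN_\delta(X)$.
\item If $K$ is reduced, there are $\eps_1\in(0,1)$ and $C_1$ such that $d_H((h(K))_{\T},X)\leq\eps_1$ implies $\Delta(M^{k_0}L)\leq C_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) fails, compactness provides a sequence as in Proposition~\ref{prop:support} with $\lambda(X)=1$ and $Y\not\subset X$. If (2) fails, it provides one with $Y=X$ and $\Delta(\xi L_s)\to\infty$ for some row $\xi$ of $M^{k_0}$. This row vanishes on $\Stab X$ by Lemma~\ref{lem:translation}(3). Both cases contradict the proposition.
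\end{proof}

\subsection{From symbolic density to density on the torus}

The next proof counts approximate cubes, as in~\cite{KP96}.

\begin{lemma}\label{lem:count}
For every $\eps>0$ there is $\delta\in(0,\eps)$ with the following property. Let $Z$ be the image of $K$ under an injective affine map $W\to\R^d$, and suppose that $(M^kZ)_{\T}\subset\cN_\delta(X)$ for all $k\geq0$. Then
\[
\mathcal B:=\{k\geq0:X\not\subset\cN_\eps((M^kZ)_{\T})\}
\]
has upper density at most $\eps$.
\end{lemma}
\begin{proof}
We may assume $\eps<1$. Choose $l$ with $\sqrt d\,2^{-l}<\eps/2$, then an integer $R\geq2l/\eps$ with
\[
\theta:=5^{(d\log_2n)/R}\big(1-(\#\Gamma)^{-l}\big)^{\eps/(2l)}<1,
\]
and then $\delta$ with $n^R\delta<\eps/2$. For $k\in\mathcal B$, pick a point of $X$ at distance more than $\eps$ from $(M^kZ)_{\T}$, and let $v_k\in\Gamma^l$ be the beginning of one of its addresses.

Divide $\N$ into the blocks $\{bR+1,\ldots,(b+1)R\}$, $b\geq0$. For $z\in Z$ and each $b$, choose $\eta^b\in\Sigma$ with $\|M^{bR}z-\Pi\eta^b\|\leq\delta$. Let $\omega(z)\in\Sigma$ be the sequence whose $b$-th block consists of the first $R$ letters of $\eta^b$. It has two properties.

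First, suppose that $k\in\mathcal B$ and that the window $\{k+1,\ldots,k+l\}$ lies in the $b$-th block. Then $\omega(z)$ does not read $v_k$ in this window, because $\|M^kz-\Pi\sigma^{k-bR}\eta^b\|<\eps/2$ and level-$l$ cylinders have diameter less than $\eps/2$.

Second, put $u:=\sum_{j=1}^RM^{R-j}\eta^b_j$. Then $n_i^{(b+1)R}z_i$ is congruent modulo $n_i^R$ to a number in $[u_i-2,u_i+2]$. So the $i$-th coordinates of the $b$-th block of $\omega(z)$ determine the $b$-th block of base-$n_i$ digits of $z_i$ up to five possibilities.

Suppose that $\mathcal B$ has upper density greater than $\eps$. Take a large multiple $T$ of $R$ with $\#(\mathcal B\cap[0,T))\geq\eps T$. At most $lT/R\leq\eps T/2$ of the corresponding windows cross the end of a block. Among the others we can find at least $\eps T/(2l)$ disjoint ones, all contained in $[1,T]$. Put $T_i:=R\lfloor(T/R)\log_{n_i}n\rfloor$, so that $T\leq T_i\leq T\log_2n$ and $n^{-T}\leq n_i^{-T_i}\leq n^{R-T}$. The \emph{truncation} of $\omega\in\Sigma$ records, for each $i$, the $i$-th coordinates of $\omega_1,\ldots,\omega_{T_i}$. The set of all truncations is a Cartesian product over the levels, whose first $T$ factors equal $\Gamma$. Let $a_T$ be its cardinality.

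By the first property, the sequences $\omega(z)$ have at most $(1-(\#\Gamma)^{-l})^{\eps T/(2l)}a_T$ truncations. By the second, the bounded set $Z$ is covered by $O(\theta^Ta_T)$ boxes with sides $n_i^{-T_i}$. Since $Z$ is bi-Lipschitz equivalent to $K$, the set $K$ is covered by $O(\theta^Ta_T)$ balls of radius $n^{-T}$. On the other hand, distinct truncations determine distinct closed boxes of a grid with sides $n_i^{-T_i}$, and all of them meet $K$. Each ball meets $O(1)$ of these boxes. So $a_T=O(\theta^Ta_T)$ with a constant independent of $T$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $h\colon W\to\R^d$ be an injective affine map with $\mu(h^{-1}(K+\Z^d))>0$. For every $\eps>0$ there is a word $w$ such that the sets $Z_k:=(M^kh\phi_w(K))_{\T}$ satisfy $Z_k\subset\cN_\eps(X)$ for all $k\geq0$, and $d_H(Z_k,X)\leq\eps$ for all $k$ outside a set of upper density at most $\eps$.
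\end{proposition}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:count} and then $c$ from Corollary~\ref{cor:uniform}(1). By (F2), some $h\phi_w$ maps a set of measure greater than $c$ into $K+\Z^d$. So does every $M^kh\phi_w$. Hence $Z_k\subset\cN_\delta(X)$ for all $k$, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:interior}}\label{sec:interior}

\subsection{Integral linear maps}

Call a linear map $L\colon W\to W$ \emph{integral} if $LM^l\Gamma\subset\Z^d$ for all large $l$. There are only countably many integral maps. Letting $j_1\to-\infty$ in Lemma~\ref{lem:decay}, we see that
\begin{equation}\label{eq:integral}
L\text{ is integral}\iff\Delta^*(L)<\infty,\qquad\text{and}\qquad L\neq0\implies\Delta^*(L)\geq\eps_0.
\end{equation}
For the second assertion, note that $\Delta^*(L)<\eps_0$ makes all the vectors $LM^{-j}e$ integer vectors, and hence zero for large $j$.

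\begin{lemma}\label{lem:blocks}
Let $L_1,\ldots,L_p$ be integral, and take $l\geq0$ with $L_iM^{j}\Gamma\subset\Z^d$ for all $i$ and all $j\geq l$. Let $T_s:=\sum_iL_iM^{j_{s,i}}$, where the integers $j_{s,i}\geq l$ and the distances $|j_{s,i}-j_{s,i'}|$, $i\neq i'$, tend to infinity with $s$. Put $Y:=(\sum_iL_iM^lK)_{\T}$, where the sum is a Minkowski sum. Then $(T_sK)_{\T}\subset Y$, and $(T_s\phi_w(K))_{\T}\to Y$ for every word $w$, including the empty one.
\end{lemma}
\begin{proof}
Discarding integer vectors, we have
\[
T_s\Pi\omega\equiv\sum_iL_iM^l\,\Pi(\sigma^{j_{s,i}-l}\omega)\pmod{\Z^d}.
\]
This gives the inclusion. For fixed $R$ and large $s$, the first $R$ letters of the $p$ shifted sequences occupy disjoint sets of levels beyond $|w|$. So they can be prescribed independently, subject to $\omega$ beginning with $w$. Thus $(T_s\phi_w(K))_{\T}$ is $O(2^{-R})$-dense in $Y$.
\end{proof}

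For a base $m$, let $P_m$ be the coordinate projection onto the $m$-eigenspace of $M$. It is a polynomial in $M$, so it preserves $W$. For a linear map $A\colon W\to W$ and $\rho>0$, let $A_\rho$ be the sum of $P_{m'}AP_m$ over the pairs of eigenvalues with $m'=m^\rho$. Only finitely many $A_\rho$ are non-zero, and
\begin{equation}\label{eq:rho}
A=\sum_\rho A_\rho,\qquad M^kA_\rho=A_\rho M^{\rho k}.
\end{equation}

\begin{lemma}\label{lem:arithmetic}
Suppose that $\Delta(M^kA)$ is bounded on a set $\mathcal K\subset\N$ of positive upper density. Then $A_\rho=0$ for irrational $\rho$, and every $A_\rho$ is integral.
\end{lemma}
\begin{proof}
We use induction on the number of non-zero $A_\rho$. Let $\rho$ be the largest index with $A_\rho\neq0$, and let $\Theta\subset[0,1]$ be the set of subsequential limits of the fractional parts $\{\rho k\}$, $k\in\mathcal K$. For $\theta\in\Theta$, equation~\eqref{eq:rho} gives $M^kAM^{-\lfloor\rho k\rfloor}\to A_\rho M^\theta$ along a subsequence of $\mathcal K$. Since
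\[
\Delta(M^kA)=\sum_{j>-\lfloor\rho k\rfloor}\beta_j\big(M^kAM^{-\lfloor\rho k\rfloor}\big),
\]
Fatou's lemma and~\eqref{eq:integral} show that $A_\rho M^\theta$ is integral. The map $\theta\mapsto A_\rho M^\theta$ is injective, so $\Theta$ is countable. If $\rho$ were irrational, equidistribution would make the Lebesgue measure of the compact set $\Theta$ at least the upper density of $\mathcal K$. So $\rho$ is rational, with denominator $q$, say.

Now $M^kA_\rho=A_\rho M^{\rho k}$ is integral for some $k\geq1$. Multiplying on the left by a power of $M$, we see that $M^{qk}A_\rho=A_\rho M^{\rho qk}$ is integral, and hence so is $A_\rho$. The sequence $\Delta^*(M^kA_\rho)$, $k\geq0$, is therefore finite, and it has period $q$. Thus $A-A_\rho$ also satisfies the hypothesis.
\end{proof}

\subsection{From approximate to exact inclusion}

\begin{proposition}\label{prop:exact}
Let $K$ be reduced. Let $h(z)=Az+a$ with $A\in\GL(W)$ and $a\in\R^d$, and suppose that $\mu(h^{-1}(K+\Z^d))>0$. Then:
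\begin{enumerate}
\item $A_\rho=0$ for irrational $\rho$, and every $A_\rho$ is integral;
\item if $A$ commutes with $M$, then $\Delta^*(A)\leq C_1$;
\item $(\sum_\rho A_\rho M^lK)_{\T}$ is a translate of $X$ for all large $l$;
\item $a\in\Q^d$, and $M^kh(K)\subset K+\Z^d$ for some $k\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:dense} and Corollary~\ref{cor:uniform}(2), there is a word $w$ such that $\Delta(M^kAM^{-|w|})\leq C_1$ for a set of $k$ of positive upper density. For these $k$ we have $\Delta(M^kA)\leq C_1+\sqrt d\,|w|$, so Lemma~\ref{lem:arithmetic} gives (1). If $A$ commutes with $M$, letting $k\to\infty$ gives (2).

Let $q$ be a common denominator of the $\rho$ with $A_\rho\neq0$. Take $l$ large and put $Y:=(\sum_\rho A_\rho M^lK)_{\T}$. In the rest of the proof, $k$ runs over large multiples of $q$. By~\eqref{eq:rho} and Lemma~\ref{lem:blocks},
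\begin{equation}\label{eq:Y}
(M^kAK)_{\T}\subset Y,\qquad (M^kA\phi_w(K))_{\T}\to Y\quad\text{for every }w.
\end{equation}
The limit does not depend on $w$, so we may apply Proposition~\ref{prop:dense} with arbitrarily small $\eps<1/q$. It shows that every limit point $t$ of $(M^ka)_{\T}$ satisfies $Y+t\subset X$, and that some limit point $t_0$ satisfies $Y+t_0=X$. This proves (3). By (F3) and Lemma~\ref{lem:translation}(3), for any $t\in\T^d$,
\begin{equation}\label{eq:t1}
Y+t\subset X\implies t-t_0\in\Stab X\implies M^{k_0}t=M^{k_0}t_0=:t_1.
\end{equation}
Hence $(M^{k+k_0}a)_{\T}\to t_1$. So $M^qt_1=t_1$, and (F4) gives $(M^{k+k_0}a)_{\T}=t_1$ for large $k$. In particular $a$ is rational, and
\[
(M^{k+k_0}h(K))_{\T}\subset M^{k_0}Y+t_1=M^{k_0}(Y+t_0)=X.\qedhere
\]
\end{proof}

We return to a general sponge $K=B\times K_0$. Write $W=V\times W_0$, where $V=\spn B$ and $W_0=\spn K_0$, and let $\pi$ be the projection onto the coordinates of $K_0$. Then $\pi\mu$ is a self-affine measure on $K_0$.

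\begin{proposition}\label{prop:open}
Let $h$ be an affine bijection of $W$ with linear part $A$, and suppose that $\mu(h^{-1}(K))>0$. Then $AV=V$, and there is a finite union $H$ of proper affine subspaces of $W$ such that $(K\cap h^{-1}(K))\setminus H$ is open in $K$.
\end{proposition}
\begin{proof}
\emph{Case 1: $K$ is reduced.} Take $k$ from Proposition~\ref{prop:exact}(4). Let $H$ be the preimage under $M^kh$ of the finitely many grid hyperplanes that meet $M^kh(K)$. If $z\in K\setminus H$ and $h(z)\in K$, then $M^kh(z)\in Q^\circ+u$ for some $u\in\Gamma_k$. By (F5), every $z'\in K$ near $z$ satisfies $M^kh(z')\in K+u\subset M^kK$, as required.

\emph{Case 2: $K$ is not reduced.} If $K=B$, take for $H$ the preimage of the affine hulls of the facets of $B$. So assume that both factors are present. Let $v$ be the vector joining the endpoints of one of the segment factors. That segment is a sponge, so $v$ is an eigenvector of $M$. Suppose that $\pi Av\neq0$. By Proposition~\ref{prop:dense}, we can choose words $w_s$, and then sufficiently large $k_s$, such that the sets $Z_s:=\pi M^{k_s}h\phi_{w_s}(K)$ and the vectors $v_s:=\pi M^{k_s}AM^{-|w_s|}v$ satisfy
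\[
(Z_s)_{\T}\to(K_0)_{\T},\qquad |v_s|\to\infty.
\]
We may assume that $v_s/|v_s|\to u$. Each $Z_s$ is a union of translates of $[0,1]v_s$. So for every $x\in(K_0)_{\T}$, one of the rays $x\pm[0,\infty)u$ lies in $(K_0)_{\T}$. In a torus, a ray is dense in the closure of the whole line. Hence $(K_0)_{\T}$ is invariant under $\R u$, contrary to Lemma~\ref{lem:translation}(3).

Thus $AV=V$, and $h(x,y)=(h_1(x,y),h_0(y))$, where $h_0$ is an affine bijection of $W_0$ with $\pi\mu(h_0^{-1}(K_0))>0$, and $h_1$ maps $W$ onto $V$. A point $(x,y)$ lies in $h^{-1}(K)$ exactly when $h_0(y)\in K_0$ and $h_1(x,y)\in B$. By Case 1, the first condition is open in $K$ outside finitely many proper affine subspaces. The same is clear for the second.
\end{proof}

\subsection{The uniform measure and completion of the proof}

It remains to interchange the roles of $K$ and $f(K)$. Let $\mu_*$ be the uniform measure. For compact $Z\subset\R^d$, put
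\[
\tau(Z):=\limsup_{\delta\to0}\frac{\mathcal L^d(\cN_\delta(Z))}{\mathcal L^d(\cN_\delta(K))}.
\]
This set function is monotone, finitely subadditive and isometry-invariant, and its positivity is preserved by bi-Lipschitz maps. For a related use of $\mu_*$ as a bi-Lipschitz invariant of totally disconnected carpets, see~\cite{RYZ20}.

\begin{lemma}\label{lem:volume}
We have $\tau(Z)\leq\mu_*(Z)$ for every compact $Z\subset K$, with equality for cylinders.
\end{lemma}
\begin{proof}
Put $g:=\#\Gamma$ and $\gamma_l:=g^l\tau(M^{-l}K)$. Subadditivity gives $\gamma_l\geq1$. Let $U_p$ be the union of the level-$p$ cylinders contained in $Q^\circ$, and let $\theta_p$ be the proportion of the other level-$p$ cylinders. By (F1), $\theta_p\to0$. The sets $\phi_w(U_p)$, $w\in\Gamma^l$, are disjoint compact translates of each other inside $K$, so $g^l\tau(M^{-l}U_p)\leq1$. Taking one $p$ with $U_p\neq\varnothing$, we get $\gamma:=\sup_l\gamma_l<\infty$. For general $p$, subadditivity gives $\gamma_l\leq1+\theta_p\gamma$. Hence $\gamma_l=1$, and both $\tau$ and $\mu_*$ equal $g^{-l}$ on level-$l$ cylinders. Covering $Z$ by the level-$l$ cylinders that meet it, we obtain $\tau(Z)\leq\mu_*(\cN_{\sqrt d\,2^{-l}}(Z))$. Now let $l\to\infty$.
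\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Clearly (3) implies (2), and (2) implies (1). Assume (1) and put $h:=f^{-1}|_W$. By Proposition~\ref{prop:open} and (F1), $(K\cap f(K))\setminus H_1$ is non-empty and open in $K$ for a finite union $H_1$ of proper affine subspaces. So $h(Z)\subset K$ for some cylinder $Z$, and Lemma~\ref{lem:volume} gives
\[
\mu_*(f^{-1}(K))\geq\mu_*(h(Z))\geq\tau(h(Z))>0.
\]
Proposition~\ref{prop:open}, applied to $f$ and $\mu_*$, gives $H_2$ such that $(K\cap f^{-1}(K))\setminus H_2$ is open in $K$. Then (3) holds with $H:=H_1\cup f(H_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extension}]
By~\cite[Lemma 2.18]{EKM10}, the extension exists provided that $\mu_*(h(E))=\mu_*(E)$ whenever $h$ is an isometry and $E,h(E)$ are Borel subsets of $K$. By symmetry, it suffices to prove $\mu_*(h(E))\geq\mu_*(E)$ when $\mu_*(E)>0$. Let $U:=(K\cap h^{-1}(K))\setminus H$ be as in Proposition~\ref{prop:open}. For a cylinder $Z\subset U$, we have
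\[
\mu_*(h(Z))\geq\tau(h(Z))=\tau(Z)=\mu_*(Z).
\]
Every relatively open subset of $U$ is a countable union of cylinders whose pairwise intersections lie in proper affine subspaces of $W$. By (F1), the inequality passes to these open sets, and by outer regularity to all Borel subsets of $U$. Finally, $\mu_*(E\setminus U)=0$.
\end{proof}

\section{The group of linear parts}\label{sec:group}

In this section $K$ is reduced. Write $Z\prec K$ if $Z$ is covered by finitely many translates of $K$. Theorem~\ref{thm:interior}(3) shows that $\cS$ is closed under inversion. Moreover,
\[
\cS=\{A\in\GL(W):AK\prec K\}.
\]
Indeed, if $AK\prec K$, then some map $z\mapsto Az+a$ sends a set of positive measure into $K$. Conversely, such a map sends $K$ into $K+M^{-k}\Z^d$ by Proposition~\ref{prop:exact}(4). It follows that $\cS$ is a group containing $M|_W$.

\subsection{Admissible families}

Call a finite family $(L_i)$ of linear maps $W\to W$ \emph{admissible} if $\sum_iL_iK\prec K$. Admissibility is preserved when we delete a member, merge several members into their sum, or replace $(L_i)$ by $(AL_iA_i)$ with $A,A_i\in\cS$. If $(L_i)$ and $(L'_j)$ are admissible, so is the product family $(L_iL'_j)_{i,j}$.

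\begin{lemma}\label{lem:projections}
If $(L_i)$ is admissible and $\sum_iL_i=I$, then $L_i^2=L_i$ and $L_iL_j=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
We first claim that if $(A,T)$ is admissible and $A$ is invertible, then $T=0$. Take a finite set $F$ with $AK+TK\subset K+F$. For each $y\in TK$, there is $u\in F$ such that $z\mapsto Az+y-u$ sends a set of positive measure into $K$. By Proposition~\ref{prop:exact}(4), $y\in F+\Q^d$. Thus countably many cosets of $\ker T$ cover $K$, and the claim follows from (F1).

Now let $(E,I-E)$ be admissible. Its $k$-fold product family has sum $I$ and contains $k$ copies of $T_k:=E^{k-1}(I-E)$. For $1\leq l\leq k$, set aside $l$ of these copies, merge all the other members, and delete $l-1$ of the copies. This shows that $(I-lT_k,T_k)$ is admissible. For $k=d+1$, one of the maps $I-lT_k$ is invertible, so $T_{d+1}=0$. Hence $T_2$ is nilpotent and $I-T_2$ is invertible. The claim gives $T_2=0$, that is, $E^2=E$.

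Consequently $L_i$, $L_j$ and $L_i+L_j$ are all idempotent, which implies $L_iL_j=0$.
\end{proof}

Fix an admissible family $(E_1,\ldots,E_\kappa)$ of non-zero maps with sum $I$ and with $\kappa$ maximal. By the lemma, $\kappa\leq d$ and $W$ is the direct sum of the spaces $W_i:=E_iW$. We shall see that this notation agrees with that of Theorem~\ref{thm:group}.

\begin{lemma}\label{lem:atoms}
Let $(L_j)$ be admissible with sum $I$. For each $i$, one of the $L_j$ is the identity on $W_i$, and the others vanish on $W_i$.
\end{lemma}
\begin{proof}
The admissible family $(L_jE_i)_{j,i}$ has sum $I$, so at most $\kappa$ of its members are non-zero. Since $\sum_jL_jE_i=E_i\neq0$, there is exactly one for each $i$, and it equals $E_i$.
\end{proof}

In particular, $(E_i)$ is unique up to order. So $\cS$ permutes the $E_i$ by conjugation, and it permutes the $W_i$. Some positive power of $M$ therefore commutes with every $E_i$. Since its eigenvalues are positive, $M$ is a polynomial in that power, so $ME_i=E_iM$. By admissibility, $\cM:=\{\sum_iE_iM^{j_i}:j_i\in\Z\}$ is a subgroup of $\cS$.

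Let $A\in\cS$. Since $K\subset M^lK$, Proposition~\ref{prop:exact}(3) shows that $(A_\rho)_\rho$ is admissible. Applying Lemma~\ref{lem:atoms} to $(A^{-1}A_\rho)_\rho$, we obtain positive rationals $\rho_i$ with
\begin{equation}\label{eq:Arho}
A_\rho=A\sum_{i:\,\rho_i=\rho}E_i.
\end{equation}
Proposition~\ref{prop:exact}(3) also shows that $(AK)_{\T}$ lies in a translate of $X$. This property passes to Hausdorff limits, which gives the following.

\begin{lemma}\label{lem:limitsum}
In the setting of Lemma~\ref{lem:blocks}, suppose that every $T_s$ belongs to $\cS$. Then $(\sum_iL_iK)_{\T}$ lies in a translate of $X$. In particular, $(L_i)$ is admissible.\qed
\end{lemma}

\begin{lemma}\label{lem:direct}
We have $K=E_1K+\cdots+E_\kappa K$.
\end{lemma}
\begin{proof}
Denote the right side by $\widetilde K$, so that $K\subset\widetilde K$. Each $E_i$ is the limit of the maps $E_i+M^{-j}(I-E_i)\in\cM$ as $j\to\infty$. By Proposition~\ref{prop:exact}(2), Fatou's lemma and~\eqref{eq:integral}, it is integral. Lemma~\ref{lem:limitsum}, with $T_s=\sum_iE_iM^{is}$, gives $X\subset\widetilde K_{\T}\subset X+t$ for some $t$. By (F3), $\widetilde K\subset K+\Z^d$. Therefore
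\[
\widetilde K+\Gamma_k\subset\sum_iE_i(K+\Gamma_k)=M^k\widetilde K\subset K+\hG_k\qquad\text{for all }k.
\]
Let $z\in\widetilde K\cap(Q^\circ+v)$ with $v\in\Z^d$. Then (F5) gives $v+\Gamma_k\subset\hG_k$ for all $k$. So $v=0$ by Lemma~\ref{lem:translation}(1), and $z\in K$. Such points $z$ are dense in $\widetilde K$ by (F1), because every non-empty relatively open subset of $\widetilde K$ contains a translate of a cylinder of $K$. Hence $\widetilde K=K$.
\end{proof}

\subsection{Finiteness of the index}

\begin{lemma}\label{lem:profiles}
Let $A_s\colon W\to W$ be linear maps with $\Delta^*(A_s)\leq C$. Along a subsequence, $A_s=\sum_{p=1}^PL_pM^{j_{s,p}}$, where $P\geq0$, the $L_p$ are fixed integral maps, $j_{s,p}\in\Z$, and $|j_{s,p}-j_{s,p'}|\to\infty$ for $p\neq p'$.
\end{lemma}
\begin{proof}
We use induction on $\lfloor2C/\eps_0\rfloor$, ignoring the last condition at first. If $A_s=0$ infinitely often, take $P=0$. By~\eqref{eq:integral}, this covers $C<\eps_0$. Otherwise, choose integers $j_s$ such that $A'_s:=A_sM^{-j_s}$ has operator norm in $[1,n]$, and pass to a subsequence with $A'_s\to L\neq0$. By Fatou's lemma $L$ is integral, so there is $j_0$ with $\beta_j(L)=0$ for $j<j_0$. For these $j$ we have $\beta_j(A'_s-L)=\beta_j(A'_s)$. On the other hand,
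\[
\sum_{j\geq j_0}\beta_j(A'_s-L)\to0,\qquad\sum_{j\geq j_0}\beta_j(A'_s)\to\Delta^*(L)\geq\eps_0.
\]
So $\Delta^*(A_s-LM^{j_s})\leq C-\eps_0/2$ for large $s$, and the induction hypothesis applies. Finally, pass to a subsequence on which each difference of exponents is constant or tends to $\pm\infty$, and combine the terms whose exponents differ by constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The projections associated with any direct decomposition form an admissible family with sum $I$. By Lemmas~\ref{lem:atoms} and~\ref{lem:direct}, the direct decompositions of maximal length therefore have precisely the spaces $W_i=E_iW$. This proves (1).

The identity in (2) follows from~\eqref{eq:rho} and~\eqref{eq:Arho}. If the bases are distinct, every $M$-invariant subspace is a coordinate subspace. So $W=\R^d$ and each axis lies in some $W_i$. The identity shows that $A$ maps this axis to an eigenline of $M$, which is again an axis.

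For (3), let $\cS_0\supset\cM$ be the finite-index subgroup of $\cS$ that preserves every $W_i$. For $A\in\cS_0$, taking determinants on $W_i$ in (2) gives $\rho_i=1$. So $A$ commutes with $M$, and $\Delta^*(A)\leq C_1$. Suppose that $A_1,A_2,\ldots\in\cS_0$ lie in distinct left cosets of $\cM$. Pass to a subsequence as in Lemma~\ref{lem:profiles}. Multiplying $A_s$ by a power of $M$, we may assume that all the exponents $j_{s,p}$ tend to $+\infty$. By Lemma~\ref{lem:limitsum}, $(L_p)$ is admissible. Hence so is $(A_s^{-1}L_pM^{j_{s,p}})_p$, which has sum $I$. By Lemma~\ref{lem:atoms}, for each $i$ there is exactly one $p=p(i)$ such that $L_p$ does not vanish on $W_i$. Thus
\[
A_s=\Big(\sum_pL_p\Big)\Big(\sum_iE_iM^{j_{s,p(i)}}\Big),
\]
and all the $A_s$ lie in one coset, a contradiction. Finally, the orthogonal elements of $\cS$ form a subgroup that meets $\cM$ trivially, so there are finitely many of them.
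\end{proof}

\section{The conjecture of Elekes, Keleti and M\'ath\'e}\label{sec:EKM}

We begin with a reduction. Let $K=B\times K_0$, and let $f$ be a similitude with $\mu(K\cap f(K))>0$. By Proposition~\ref{prop:open}, its linear part preserves $V$, and hence also the orthogonal complement $W_0$ of $V$ in $W$. So
\begin{equation}\label{eq:split}
f|_W=f_B\times f_0,\qquad \pi\mu(K_0\cap f_0(K_0))>0,
\end{equation}
where $f_B$ and $f_0$ are similitudes of $V$ and $W_0$ with the same ratio as $f$.

\subsection{Distinct bases}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
For (1), let $f$ rotate the square by $\pi/4$ about its center and fix the other coordinates. Then $K\cap f(K)$ is the product of an octagon with $K'$, and it has positive measure. But a non-empty set $K\cap(K+t)$ is the product of a possibly degenerate rectangle with a subset of $K'$.

For (2), recall that every segment factor is parallel to an eigenvector of $M$. So it involves a single coordinate and is a unit interval. By hypothesis, $B$ is therefore absent or an interval, and $f_B(B)$ is a translate of $B$. By~\eqref{eq:split}, we may assume that $K$ is reduced.

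The linear part $A$ of $f$ is orthogonal, so it is a signed permutation matrix by Theorem~\ref{thm:group}(2). The $E_i$ are coordinate projections, and $K$ is the Cartesian product of the sponges $K_i:=E_iK$. Let $q$ be a common denominator of the $\rho_i$. Grouping digits, we may regard $K_i$ as a sponge with matrix $M^{\rho_iq}|_{W_i}$. Since $M^qA=AM^{\rho_iq}$ on $W_i$, the set $AK_i$ is a translate of a sponge with matrix $M^q|_{AW_i}$. So the product $AK$ of these sets is a translate of a sponge with matrix $M^q$.

By~\eqref{eq:Arho} and Lemma~\ref{lem:direct}, we have $\sum_\rho A_\rho M^lK=AM^lK=AK+A\Gamma_l$. Since $A$ is an integer matrix, Proposition~\ref{prop:exact}(3) says that $(AK)_{\T}$ is a translate of $X$. Now apply Lemma~\ref{lem:translation}(2) to $K$, regarded as a reduced sponge with matrix $M^q$. It shows that $AK$, and hence $f(K)$, is a translate of $K$.
\end{proof}

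\subsection{Repeated bases}

The last step used that $A$ is an integer matrix. With repeated bases, it can happen that only $AM$ is one.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put
\[
e:=(1,0),\qquad u:=\big(\tfrac45,\tfrac35\big),\qquad v:=\tfrac12(u-e)=\big(-\tfrac1{10},\tfrac3{10}\big),\qquad
A:=\frac15\begin{pmatrix}4&3\\3&-4\end{pmatrix}.
\]
The reflection $A$ interchanges $e$ and $u$, and $Av=-v$. The digit set is
\[
\Gamma=(2,0)+\{0,e\}+\{0,20u\}+\{0,20v\}.
\]
Let $C:=\{\sum_{j\geq1}c_j20^{-j}:c_j\in\{0,1\}\}$, so that $20C=C+\{0,1\}$ and $-C=C-\frac1{19}$. Put $L:=Ce+Cu+Cv$. After a translation,
\[
K=Ce+20Cu+20Cv=L+\{0,\,u,\,v,\,u+v\}.
\]
We have $|u+xv|^2=1+x/5+x^2/10\geq9/10$ for all real $x$. So distinct points of the lattice $\Z u+\Z v$ are at distance at least $|v|>0.3$, whereas $\diam L\leq(2+|v|)/19<0.13$. Hence the translates of $L$ by this lattice are at mutual distances greater than $\diam L$.

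Since $e=u-2v$, it follows that $K\cap(K+e)=\varnothing$. The eight first-level squares are disjoint apart from four horizontally adjacent pairs, so the strong separation condition holds.

Next, $AL=L-v/19$. Therefore the isometry $f(z):=Az+(2+\frac1{19})v$ satisfies
\[
f(K)=L+2v+\{0,\,e,\,-v,\,e-v\}=L+\{2v,\,u,\,v,\,u-v\}.
\]
So $K\cap f(K)=L+\{u,v\}$. This set consists of four of the eight first-level cylinders and has uniform measure $1/2$.

Suppose that it equals $K\cap(K+t)$. Then $L+u-t$ and $L+v-t$ are subsets of $K$. Each lies in a single one of the four translates of $L$ that make up $K$, and so coincides with it. Thus $u-t$ and $v-t$ belong to $\{0,u,v,u+v\}$. The only ordered pair in this set with difference $u-v$ is $(u,v)$. So $t=0$ and $K\cap f(K)=K$, a contradiction.
\end{proof}

\section{Logarithmic commensurability and instability}\label{sec:log}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
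By~\eqref{eq:split}, we may assume that $K=K_0$. Let $A\in\cS$ be the linear part of $f$. By Theorem~\ref{thm:group}(3), there is $s\in\Z$ with $b:=r^s>1$ and $A^s=\sum_iE_iM^{j_i}$. All eigenvalues of $A^s$ have modulus $b$. So $M$ acts on $W_i$ as a scalar $m_i$ with $m_i^{j_i}=b$. Every base occurs among the $m_i$, because no coordinate vanishes on $W$. Each $P_m|_W$ is now a sum of some of the $E_i$, so Lemma~\ref{lem:direct} shows that $K$ is the Cartesian product of the sponges $P_mK$. Grouping digits, we can write each of them in base $b$.
\end{proof}

For Theorem~\ref{thm:gap}, we first fix the linear part.

\begin{lemma}\label{lem:finite}
Let $K$ be reduced and let $A\in\GL(W)$. There is $c_A<1$ such that the vectors $a$ with $\mu\{z:Az+a\in K+\Z^d\}>c_A$ lie in finitely many classes modulo $\Z^d$.
\end{lemma}
\begin{proof}
We may assume that this measure is positive for some $a$. Take $q$, $Y$ and $t_1$ from the proof of Proposition~\ref{prop:exact}. By~\eqref{eq:t1} and compactness, there is $\delta>0$ such that $Y+t\subset\cN_{2\delta}(X)$ implies $\|M^{k_0}t-t_1\|<n^{-q}/4$. Let $c_A$ correspond to $\delta$ in Corollary~\ref{cor:uniform}(1). By~\eqref{eq:Y}, there is $k_1\in q\N$ with $Y\subset\cN_\delta((M^kAK)_{\T})$ for all multiples $k\geq k_1$ of $q$.

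If $a$ is as in the statement, then $(M^kAK+M^ka)_{\T}\subset\cN_\delta(X)$ for all $k\geq0$. So $\|M^{k+k_0}a-t_1\|<n^{-q}/4$ for all multiples $k\geq k_1$ of $q$. By (F4), any two such vectors $a,a'$ satisfy $M^{k_1+k_0}(a-a')\in\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that there are affine bijections $h_s$ of $W$ with $0<\mu(h_s^{-1}(K))\to1$ and $h_s(K)\not\subset K$. We pass to subsequences freely. By Theorem~\ref{thm:group}(3), we may assume that all the linear parts lie in one coset $A\cM$. Write $AW_i=W_{i'}$ and $K_i:=E_iK$. Then $h_s$ is a direct sum of affine bijections $h_{s,i}\colon W_i\to W_{i'}$. By Lemma~\ref{lem:direct}, we may assume that $h_{s,1}(K_1)\not\subset K_{1'}$ for every $s$. So
\[
Z_s:=\{z\in K:h_{s,1}(E_1z)\in K_{1'}\}
\]
is a proper closed subset of $K$ containing $K\cap h_s^{-1}(K)$. Thus
\begin{equation}\label{eq:Zs}
\mu(Z_s)<1\qquad\text{and}\qquad\mu(Z_s)\to1.
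\end{equation}

Let $AM^{-j_s}|_{W_1}$ be the linear part of $h_{s,1}$. The integers $j_s$ are bounded below, since otherwise $E_1\mu$ would give mass close to one to arbitrarily small sets. Take $\rho_1$ for $A$ from Theorem~\ref{thm:group}(2), and put $k_s:=\max\{1,\lceil j_s/\rho_1\rceil\}$. Then $\rho_1k_s-j_s$ takes finitely many values, so we may assume that the linear part of $M^{k_s}h_{s,1}$ does not depend on $s$.

By Theorem~\ref{thm:interior}, there is a word $w$ such that $\psi:=h_1\phi_w$ maps $K$ into itself. Its components satisfy $\psi_i(K_i)\subset K_{i'}\subset M^{k_s}K_{i'}$. The affine bijections
\[
g_s(z):=M^{k_s}h_{s,1}(E_1z)+\sum_{i\geq2}\psi_i(E_iz)
\]
have a common linear part. Since $K+\Gamma_{k_s}=M^{k_s}K$ is the direct sum of the sets $M^{k_s}K_i$, we have
\[
Z_s=K\cap g_s^{-1}(K+\Gamma_{k_s}).
\]
By Lemma~\ref{lem:finite}, we may assume that all the $g_s$ differ from a fixed map $g$ by integer translations. Each $Z_s$ is then a union of some of the finitely many non-empty sets $K\cap g^{-1}(K+u)$, $u\in\Z^d$. So $\mu(Z_s)$ takes finitely many values, contradicting~\eqref{eq:Zs}.
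\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AH19} A. Algom and M. Hochman, \emph{Self-embeddings of Bedford--McMullen carpets}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 577--603.

\bibitem{EKM10} M. Elekes, T. Keleti and A. M\'ath\'e, \emph{Self-similar and self-affine sets: measure of the intersection of two copies}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 399--440; arXiv:0704.3727.

\bibitem{FW09} D.-J. Feng and Y. Wang, \emph{On the structures of generating iterated function systems of Cantor sets}, Adv. Math. \textbf{222} (2009), 1964--1981.

\bibitem{HRX26} D.-K. Hu, H.-J. Ruan and J.-C. Xiao, \emph{Positive-measure intersections of Bedford--McMullen carpets under similitudes}, arXiv:2610.09277.

\bibitem{KP96} R. Kenyon and Y. Peres, \emph{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

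\bibitem{Pis38} C. Pisot, \emph{La r\'epartition modulo 1 et les nombres alg\'ebriques}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{7} (1938), 205--248.

\bibitem{RYZ20} H. Rao, Y.-M. Yang and Y. Zhang, \emph{Invariance of multifractal spectrum of uniform self-affine measures and its applications}, arXiv:2005.07451.

\bibitem{SS73} H. G. Senge and E. G. Straus, \emph{PV-numbers and sets of multiplicity}, Period. Math. Hungar. \textbf{3} (1973), 93--100.

\bibitem{Xiao23} J.-C. Xiao, \emph{On a self-embedding problem of self-similar sets}, arXiv:2310.12043.

\bibitem{Xiao24} J.-C. Xiao, \emph{Self-embedding similitudes of Bedford--McMullen carpets with dependent ratios}, arXiv:2412.02123.

\end{thebibliography}

\end{document}
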